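\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Symmetry for Baouendi-Grushin operators]{Gidas-Ni-Nirenberg symmetry for Baouendi-Grushin operators and sharp inequalities of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positive solutions of semilinear Baouendi-Grushin equations with a convex nonlinearity are radially symmetric in the degenerate variable. This holds for decaying entire solutions and for Dirichlet problems, and the operator may have several orders of degeneracy. As an application of the method, we obtain the symmetry of the extremal functions of the Sobolev and Hardy-Littlewood-Sobolev inequalities of every order for $p\le 2\le q$. Conformal invariance is not used. The solutions need not be monotone in the degenerate variable, and the planes are moved with respect to an order by mass concentration.
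\end{abstract}

\maketitle

\section{Introduction}

The starting point of this work is the paper of Dou, Sun, Wang and Zhu \cite{DSWZ} on the Sobolev inequality for the Baouendi-Grushin operator $\Delta_z+(\tau+1)^2|z|^{2\tau}\Delta_x$. Their classification of extremal functions assumes radial symmetry in $z$, and they point out that a rearrangement argument in this variable is missing. The same difficulty appears for every nonlinear problem attached to this operator. We show that symmetry in $z$ holds for a large class of such problems, including subcritical equations, Dirichlet problems and equations of arbitrary order.

Throughout, $\xi=(x,z)\in\R^{n+m}$, where $z\in\R^m$ and $x=(x_1,\dots,x_J)\in\R^{n_1}\times\dots\times\R^{n_J}=\R^n$. All dimensions are positive. We write $\langle g,h\rangle=\int gh\,d\xi$ and $p'=p/(p-1)$.

\subsection{The operator}
For $\tau_1,\dots,\tau_J>0$, set
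\[
\cL=\Delta_z+\sum_{j=1}^J a_j(z)\Delta_{x_j},\qquad a_j(z)=(\tau_j+1)^2|z|^{2\tau_j}.
\]
The homogeneous dimension is $Q=m+\sum_j n_j(\tau_j+1)>2$. The usual Baouendi-Grushin operator is the case $J=1$. Let $|\nabla_{\cL}u|^2=|\nabla_zu|^2+\sum_ja_j|\nabla_{x_j}u|^2$, and let $\cD^1(\Omega)$ be the completion of $C_0^\infty(\Omega)$ under $\|\nabla_{\cL}u\|_2$.

\begin{definition}
A nonempty open set $\Omega$ is \emph{admissible} if $\Omega=\R^{n+m}$, or if $\Omega$ is bounded and
\begin{equation}\label{adm}
(x,z)\in\Omega,\quad |x_j'|\le|x_j|\ \text{for all } j,\quad |z'|\le|z|\quad\Longrightarrow\quad (x',z')\in\Omega .
\end{equation}
A function $u\ge0$ is \emph{fully symmetric} if, up to null sets, it depends only on $|x_1|,\dots,|x_J|,|z|$, it is nonincreasing in each $|x_j|$, and for all $r_1,\dots,r_J>0$ the mass
\begin{equation}\label{mass}
M_r(z)=\int_{\{|x_1|<r_1,\dots,|x_J|<r_J\}}u(x,z)\,dx
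\end{equation}
is nonincreasing in $|z|$.
\end{definition}

Gauge balls, Euclidean balls and products of balls, centered at the origin, are admissible. Functions on $\Omega$ are always extended by zero.

\subsection{Semilinear equations}
Consider
\begin{equation}\label{eq}
-\cL u=f(u),\qquad u\ge0,\quad u\not\equiv0 .
\end{equation}
For the Laplacian, the symmetry of solutions is the classical theorem of Gidas, Ni and Nirenberg \cite{GNN1,GNN2}. For $\cL$, planes can be moved in the $x$ directions, see Monticelli \cite{Mo}. In the $z$ directions, only the reflections in hyperplanes through the origin preserve $\cL$.

For $J=1$ there is also a Kelvin transform. Monti and Morbidelli \cite{MM} used it to lower the dimension of the critical equation, and proved uniqueness for $m=n=1$. See also Monti \cite{M} for extremal functions and Yu \cite{Y} for subcritical Liouville theorems. Radial symmetry in $z$ is a hypothesis in \cite{DSWZ}, and in the work of Birindelli and Prajapat \cite{BP} and of Garofalo and Vassilev \cite{GV} on groups of Heisenberg type. For recent work on ground states and Gagliardo-Nirenberg inequalities, see \cite{Es,JLS}.

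Our first two results are the analogues of the theorems in \cite{GNN2} and \cite{GNN1}.

\begin{theorem}\label{T1}
Let $f\in C^1[0,\infty)$ be convex with $f(0)=0$, and let $u$ be a weak solution of \eqref{eq} in $\R^{n+m}$. Assume one of the following.

\noindent 1). $f'(0)<0$, $u$ is bounded and locally in $\cD^1(\R^{n+m})$, and $u(\xi)\to0$ as $|\xi|\to\infty$.

\noindent 2). $f'(0)=0$, $u\in\cD^1(\R^{n+m})$ and $f'(u)\in L^{Q/2}$.

\noindent Then $u$ is fully symmetric after a translation in $x$.
\end{theorem}

\begin{theorem}\label{T2}
Let $\Omega$ be bounded and admissible, and let $f\in C^1[0,\infty)$ be convex with $f(0)\ge0$. Then every weak solution $u\in\cD^1(\Omega)\cap L^\infty$ of \eqref{eq} in $\Omega$ is fully symmetric.
\end{theorem}

No minimality or Morse index bound is assumed. For $p>1$, Theorem \ref{T1} covers the Schr\"odinger equation $-\cL u+u=u^p$. Theorem \ref{T2} covers the nonlinearities $u^p+\kappa u$ with $\kappa\in\R$ and $\kappa e^u$ with $\kappa>0$.

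\begin{remark}\label{nomon}
The monotonicity of \eqref{mass} cannot be improved to pointwise monotonicity in $|z|$. Let $u$ be a positive decaying $C^2$ solution of $-\cL u+u=u^p$. For large $|x|$ we have $\Delta_zu(x,0)=u-u^p>0$, so $u(x,\cdot)$ has no local maximum at $z=0$. Thus the inequality that the usual moving plane method would produce is false.
\end{remark}

\begin{remark}
On the Heisenberg group $\R\times\mathbb C^k$, the sub-Laplacian equals $\Delta_z+4|z|^2\partial_x^2$ on functions invariant under $z\mapsto e^{i\theta}z$. For solutions as in Theorems \ref{T1} and \ref{T2}, invariance under this one circle therefore implies radial symmetry in $z$.
\end{remark}

\subsection{Sharp inequalities}
Let $P_t=e^{t\cL}$ be the Dirichlet heat semigroup of $\Omega$. For a nonzero positive Radon measure $\mu$ on $(0,\infty)$, define
\begin{equation}\label{K}
\cK=\int_0^\infty P_t\,d\mu(t).
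\end{equation}
This includes $(-\cL)^{-s}$, $(1-\cL)^{-s}$ and $P_t$ itself. In the rest of this subsection $\Omega=\R^{n+m}$. The Hardy-Littlewood-Sobolev inequality for $\cL$ (see Lemma \ref{heat}) reads
\begin{equation}\label{HLS}
\|(-\cL)^{-s}h\|_q\le C\|h\|_p,\qquad 1<p<q<\infty,\quad \frac1q=\frac1p-\frac{2s}Q .
\end{equation}

\begin{theorem}\label{T3}
Let $0<s<Q/2$, $\alpha,\beta\ge1$ and $\frac1{\alpha+1}+\frac1{\beta+1}=1-\frac{2s}Q$. Suppose that $u\in L^{\beta+1}$ and $v\in L^{\alpha+1}$ are positive and satisfy
\begin{equation}\label{sys0}
u=(-\cL)^{-s}v^\alpha,\qquad v=(-\cL)^{-s}u^\beta .
\end{equation}
Then $u$ and $v$ are fully symmetric after a common translation in $x$. In particular, for $p\le2\le q$, every real extremal function of \eqref{HLS} depends only on $|x_1|,\dots,|x_J|,|z|$ after a translation in $x$.
\end{theorem}

The next result takes the place of the missing rearrangement. It does not require extremal functions to exist.

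\begin{theorem}\label{T4}
For every $\cK$ as in \eqref{K} and all $1<p\le2\le q<\infty$,
\[
\|\cK\|_{p\to q}=\sup\big\{\|\cK h\|_q:\ \|h\|_p=1,\ h=h(|x_1|,\dots,|x_J|,|z|)\ge0\big\}.
\]
\end{theorem}

For $\cK=(1-\cL)^{-1/2}$ and $p=2$, this reduces the sharp subcritical Sobolev inequalities to radial functions. For $\cK=(-\cL)^{-1/2}$, $p=2$ and $J=1$, it gives the equality $S_\tau(n,m)=S_{\tau,z}(n,m)$ of the full and the $z$-radial Sobolev constants, conjectured in \cite{DSWZ}. The closest earlier results use the Fourier transform in $x$. They require $2Q/(Q-2)$ to be an even integer (Beckner \cite{B}) or an integer \cite{DSWZ}.

\medskip

We now describe the method. We compare $u(\cdot,z)$ with its reflection through the masses \eqref{mass}. A reflection that brings $z$ closer to the origin slows the diffusion in $x$, and slower diffusion keeps a radially decreasing function more concentrated. Convexity of $f$ makes the linearized operator respect this order. Together these two facts show that the linearized operator cannot lose stability in a half space $\{z\cdot e>\lambda\}$ with $\lambda>0$, and symmetry follows.

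Several ingredients come from earlier work. Comparison of masses over slices is used in Steiner symmetrization by Alvino, Trombetti, D\'iaz and Lions \cite{ATDL}. Pacella \cite{P} deduced symmetry from convexity and the sign of an eigenvalue on a half domain. The integral form of moving planes is due to Chen, Li and Ou \cite{CLO}. For the mirror coupling, see Lindvall and Rogers \cite{LR}.

We do not prove uniqueness of the symmetric solutions. General nonconvex $f$, and the energy $\int|\nabla_{\cL}u|^p$ with $p\ne2$, are not covered by our argument.

Section 2 contains the two reflection inequalities. Section 3 proves a symmetry theorem for integral systems, from which Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are deduced in Section 4. The heat kernel bound and the compactness lemmas are in the Appendix.

\section{Reflection inequalities}

In this section $\Omega$ is admissible and $\cK$ is given by \eqref{K}.

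Let $Z$ be a Brownian motion in $\R^m$ starting at $z$, and let $W_j$ be Brownian motions in $\R^{n_j}$ starting at $0$. They are independent and have generator $\Delta$. Put
\begin{equation}\label{diff}
A_j(t)=\int_0^ta_j(Z_r)\,dr,\qquad X_{j,t}=x_j+W_j(A_j(t)),\qquad Y_t=(X_t,Z_t).
\end{equation}
The Dirichlet semigroup of an open set $G$ is symmetric and is given by
\begin{equation}\label{FK}
P_t^Gh(x,z)=\E\big[h(Y_t);\ Y_r\in G\text{ for all }r\in[0,t]\big].
\end{equation}
For $G=\R^{n+m}$ this is the Feynman-Kac formula for $-\Delta_z+\sum_j a_j|\eta_j|^2$, after a Fourier transform in $x$. For other $G$ it follows by killing the process, see \cite[Section 4.4]{FOT}. By Lemma \ref{heat}, $P_t^G$ has a bounded kernel.

Almost surely each $A_j$ is continuous and strictly increasing. Brownian motions have positive transition densities, and their bridges have full support. Conditioning on $Z$, we obtain the following support property.

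\smallskip
\noindent (S) Let $\gamma:[0,t]\to\R^{n+m}$ be continuous with $\gamma(0)=(x,z)$. Let $F$ be a Borel set meeting every neighborhood of $\gamma(t)$ in positive measure. Then, for each $\varepsilon>0$, the event $\{\sup_{[0,t]}|Y-\gamma|<\varepsilon,\ Y_t\in F\}$ has positive probability.
\smallskip

For a half space $\Sigma_\lambda$ of the form $\{x_j\cdot e>\lambda\}$ or $\{z\cdot e>\lambda\}$, with $|e|=1$, let $\xi^\lambda$ be the reflection of $\xi$ in $\partial\Sigma_\lambda$. Write
\[
h^\lambda(\xi)=h(\xi^\lambda),\qquad \Omega_\lambda=\Omega\cap\Sigma_\lambda,\qquad \cK_\lambda=\int_0^\infty P_t^{\Omega_\lambda}\,d\mu(t).
\]
The kernel of $\cK_\lambda$ is symmetric, nonnegative and bounded by that of $\cK$.

Reflections in $x$ give a pointwise inequality.

\begin{proposition}\label{Rx}
Let $\Sigma_\lambda=\{x_j\cdot e>\lambda\}$, with $\lambda\ge0$ if $\Omega$ is bounded. Let $h\ge0$ vanish outside $\Omega$, with $\cK h<\infty$ a.e. Then
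\begin{equation}\label{rx}
\cK h-(\cK h)^\lambda\le\cK_\lambda(h-h^\lambda)\qquad\text{a.e. in }\Omega_\lambda .
\end{equation}
The inequality is strict a.e. if $\Omega$ is bounded, $\lambda>0$ and $h\not\equiv0$.
\end{proposition}

\begin{proof}
Start $Y$ at $\xi\in\Omega_\lambda$ and let $T$ be its hitting time of $\partial\Sigma_\lambda$. Set $Y'=Y^\lambda$ before $T$ and $Y'=Y$ afterwards. By the reflection principle for $W_j$, the process $Y'$ is the diffusion \eqref{diff} started at $\xi^\lambda$. By \eqref{adm}, $Y'_r\in\Omega$ whenever $Y_r\in\Omega$. Hence, for bounded $h$,
\begin{align*}
P_th(\xi)&=P_t^{\Omega_\lambda}h(\xi)+R_t(\xi),\\
P_th(\xi^\lambda)&=P_t^{\Omega_\lambda}h^\lambda(\xi)+R_t(\xi)+D_t(\xi).
\end{align*}
Here $R_t$ is the contribution of the paths with $T\le t$ for which $Y$ stays in $\Omega$, and
\[
D_t=\E\big[h(Y'_t);\ Y'\text{ stays in }\Omega\text{ during }[0,t]\text{ and }Y\text{ does not}\big]\ge0 .
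\]
Both identities extend to all $h\ge0$ by monotone convergence. Integrating in $t$ and subtracting gives \eqref{rx}.

For strictness, choose a path that runs in $\Omega_\lambda$ from $\xi$ to the axis spanned by $e$. Let it follow this axis to a distance less than $2\lambda$ beyond $\partial\Omega$ and return along the axis to the origin. Let it then go inside $\Omega$ to a density point of $\{h>0\}$. Property (S) for this path gives $D_t(\xi)>0$.
\end{proof}

For reflections in $z$ we need a weaker order. Let $\cC$ be the cone of Borel functions $g:\R^n\to[0,\infty]$ such that $g(x')\ge g(x)$ whenever $|x_j'|\le|x_j|$ for all $j$. For nonnegative $h,k$ on $\R^n$, write
\[
h\preceq k\qquad\text{if}\qquad \int_{\R^n}hg\,dx\le\int_{\R^n}kg\,dx\quad\text{for all }g\in\cC .
\]
For $A\in[0,\infty)^J$, let $H_A=\prod_je^{A_j\Delta_{x_j}}$. We say that $h\ge0$ \emph{vanishes at infinity} if $\{h>\varepsilon\}$ has finite measure for every $\varepsilon>0$.

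\begin{lemma}\label{cone}
1). The cone $\cC$ is preserved by products and by $H_A$. If $h\preceq k$ and $g\in\cC$, then $gh\preceq gk$ and $H_Ah\preceq H_Ak$.

\noindent 2). If $h\in\cC$ and $A_j\ge A_j'$ for all $j$, then $H_Ah\preceq H_{A'}h$.

\noindent 3). Suppose that $A_j>A_j'>0$ for all $j$, and that $g,h\in\cC$ vanish at infinity and are not zero a.e. Then $\int gH_Ah<\int gH_{A'}h$, provided the left side is finite.
\end{lemma}

\begin{proof}
The operator $e^{A_j\Delta_{x_j}}$ preserves radial monotonicity in $x_j$. By positivity it also preserves monotonicity in the other blocks. The rest of part 1) follows from the symmetry of $H_A$.

For part 2), change one $A_j$ at a time. By part 1) and Fubini's theorem, it suffices to treat $J=1$. By the layer cake formula and monotone convergence, we may take $g=\chi_{B_r}$ and $h=\chi_{B_\rho}$ with $0<r,\rho<\infty$. Then, for $A>0$,
\begin{equation}\label{flux}
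\frac{d}{dA}\int_{B_r}e^{A\Delta}\chi_{B_\rho}\,dx=\int_{\partial B_r}\partial_\nu\, e^{A\Delta}\chi_{B_\rho}\,dS<0 .
\end{equation}

For part 3), the layer cake formula reduces us to indicator functions of sets of finite positive measure. Let $\tilde h=\prod_{j\ge2}e^{A_j\Delta_{x_j}}h$. For almost every $(x_2,\dots,x_J)$, both $g$ and $\tilde h$ are integrable in $x_1$, and $\tilde h$ is nonzero. On a set of positive measure $g$ is nonzero too. Thus \eqref{flux} gives a strict increase when $A_1$ is lowered to $A_1'$.
\end{proof}

Fix $t>0$ and a continuous path $\omega:[0,t]\to\R^m$. Define $X$ by \eqref{diff} with $\omega$ in place of $Z$, and set
\[
U_\omega h(x)=\E\big[h(X_t);\ (X_r,\omega_r)\in\Omega\text{ for all }r\in[0,t]\big].
\]

\begin{lemma}\label{path}
Let $h\in\cC$. Then $U_\omega h\in\cC$. If $|\omega'_r|\le|\omega_r|$ for all $r$, then $U_\omega h\preceq U_{\omega'}h$.
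\end{lemma}

\begin{proof}
If $\Omega=\R^{n+m}$, then $U_\omega=H_A$ with $A_j=\int_0^ta_j(\omega_r)\,dr$, and Lemma \ref{cone} applies.

Let $\Omega$ be bounded. By monotone convergence we may assume that $h$ and the test function in the definition of $\preceq$ are bounded. For $0<\theta<1$, the set $F=\theta\overline\Omega$ is a compact subset of $\Omega$ with property \eqref{adm}. Its slices $\chi_z=\chi_F(\cdot,z)$ belong to $\cC$ and decrease as $|z|$ grows.

First require $(X_r,\omega_r)\in F$ only at times $0=t_0<\dots<t_N=t$. The corresponding expectation is
\[
\chi_{\omega(t_0)}H_{A^1}\chi_{\omega(t_1)}\cdots H_{A^N}\chi_{\omega(t_N)}h,\qquad A^i_j=\int_{t_{i-1}}^{t_i}a_j(\omega_r)\,dr,
\]
and it belongs to $\cC$. If $k\in\cC$, $k\preceq k'$, $A\ge A'$ and $|z|\ge|z'|$, then Lemma \ref{cone} gives
\[
\chi_zH_Ak\preceq\chi_zH_{A'}k\preceq\chi_zH_{A'}k'\le\chi_{z'}H_{A'}k' .
\]
The comparison for these expectations follows by induction.

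Now refine along dyadic partitions. Since $F$ is closed and the paths are continuous, the limiting condition is that the path stays in $F$. Finally let $\theta\uparrow1$. Every compact subset of $\Omega$ lies in some $\theta\overline\Omega$, so the limit is $U_\omega h$.
\end{proof}

Let $\cM$ be the cone of Borel functions $h\ge0$ that vanish outside $\Omega$ and satisfy $h(\cdot,z)\in\cC$ for every $z$. The following inequality is the main tool of the paper.

\begin{proposition}\label{Rz}
Let $\Sigma_\lambda=\{z\cdot e>\lambda\}$ with $\lambda>0$. Then $\cK_\lambda\cM\subset\cM$. Let $h,\varphi\in\cM$, with $\varphi=0$ outside $\Sigma_\lambda$, and assume that $\langle\cK h,\varphi\rangle$ and $\langle(\cK h)^\lambda,\varphi\rangle$ are finite. Then
\begin{equation}\label{rz}
\langle\cK h-(\cK h)^\lambda,\varphi\rangle\le\langle h-h^\lambda,\cK_\lambda\varphi\rangle,
\end{equation}
and the right side converges absolutely. The inequality is strict if $h$ and $\varphi$ vanish at infinity and are not zero a.e.
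\end{proposition}

\begin{proof}
Let $z\cdot e>\lambda$, and let $T$ be the first time at which $Z\cdot e=\lambda$. Conditioning \eqref{FK} on $Z$, we get
\[
P_th(\cdot,z)=\E\,U_Zh(\cdot,Z_t),\qquad P_t^{\Omega_\lambda}h(\cdot,z)=\E\big[U_Zh(\cdot,Z_t);\,T>t\big].
\]
Hence $\cK_\lambda\cM\subset\cM$ by Lemma \ref{path}. With $R_t(\cdot,z)=\E[U_Zh(\cdot,Z_t);\,T\le t]$, we also have
\begin{equation}\label{s1}
P_th=P_t^{\Omega_\lambda}h+R_t .
\end{equation}

Let $Z'=Z^\lambda$ before $T$ and $Z'=Z$ afterwards. This is a Brownian motion starting at $z^\lambda$. Since
\begin{equation}\label{closer}
|z^\lambda|^2=|z|^2-4\lambda(z\cdot e-\lambda),
\end{equation}
we have $|Z'_r|\le|Z_r|$, with strict inequality for $r<T$. Lemma \ref{path} gives
\begin{equation}\label{s2}
\begin{split}
(P_th)^\lambda(\cdot,z)=\E\,U_{Z'}h(\cdot,Z'_t)&\succeq\E\,U_Zh(\cdot,Z'_t)\\
&=P_t^{\Omega_\lambda}h^\lambda(\cdot,z)+R_t(\cdot,z).
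\end{split}
\end{equation}
Pair \eqref{s1} and \eqref{s2} with $\varphi$ and integrate with respect to $\mu$. All terms are nonnegative, and they are finite by assumption. Subtracting and using the symmetry of $\cK_\lambda$, we obtain \eqref{rz}.

For strictness, fix $t>0$ and $z$ such that $g=\varphi(\cdot,z)$ is nonzero and vanishes at infinity. Such $z$ form a set of positive measure, and we may discard the null set of $(t,z)$ on which $\int g\,(P_th)^\lambda(\cdot,z)\,dx=\infty$. It is enough to show that
\begin{equation}\label{str}
\int g\,U_Zh(\cdot,Z'_t)\,dx<\int g\,U_{Z'}h(\cdot,Z'_t)\,dx
\end{equation}
with positive probability.

If $\Omega=\R^{n+m}$, then $\int_0^ta_j(Z_r)\,dr>\int_0^ta_j(Z'_r)\,dr>0$ almost surely. With positive probability, $h(\cdot,Z'_t)$ is nonzero and vanishes at infinity. So \eqref{str} follows from part 3) of Lemma \ref{cone}.

If $\Omega$ is bounded, its projection to $\R^m$ is a ball $B_R$, and $\{0\}\times B_R\subset\Omega$. Choose a path that moves radially from $z$ to a point slightly outside $\overline{B_R}$ and returns radially to $0$. Let it then go inside $B_R$ to a density point of $\{z':h(\cdot,z')\not\equiv0\}$. By (S) and \eqref{closer}, with positive probability
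\[
\max_{[0,t]}|Z|>R,\qquad \max_{[0,t]}|Z'|<R,\qquad h(\cdot,Z'_t)\not\equiv0 .
\]
On this event $U_Z=0$. On the other hand, $U_{Z'}h(\cdot,Z'_t)$ and $g$ are both positive near $x=0$. This proves \eqref{str}.
\end{proof}

\section{Symmetry results}

Let $1<p,q<\infty$. We call an operator $L^p(\Omega)\to L^q(\Omega)$ \emph{approximable} if, for every $\varepsilon>0$, its kernel is a sum $k'+k''$ of nonnegative kernels, where $k'$ is bounded with bounded support and $k''$ has operator norm less than $\varepsilon$. Lemma \ref{dom} gives the properties of such operators that we need.

\begin{theorem}\label{main}
Let $\Omega$ be admissible and let $\cK$ be as in \eqref{K}. Let $f,g\in C^1[0,\infty)$ be nonnegative, nondecreasing and convex, with $f(0)=g(0)=0$ if $\Omega=\R^{n+m}$. Let $1<q_1,q_2<\infty$, and let $u\in L^{q_1}(\Omega)$, $v\in L^{q_2}(\Omega)$ be nonnegative nonzero functions with
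\[
u=\cK f(v),\qquad v=\cK g(u).
\]
Assume that $\mathcal A\phi=\cK(f'(v)\phi)$ is approximable from $L^{q_2}$ to $L^{q_1}$, and that $\mathcal B\phi=\cK(g'(u)\phi)$ is bounded from $L^{q_1}$ to $L^{q_2}$. Then $u$ and $v$ are fully symmetric, after a common translation in $x$ if $\Omega=\R^{n+m}$.
\end{theorem}

For either kind of half space, set
\[
w_\lambda=(u-u^\lambda)\chi_{\Omega_\lambda},\qquad \tilde w_\lambda=(v-v^\lambda)\chi_{\Omega_\lambda}.
\]
If $\Omega$ is bounded we only take $\lambda\ge0$, so that the reflection maps $\Omega_\lambda$ into $\Omega$. Convexity gives
\begin{equation}\label{cvx}
f(v)-f(v^\lambda)\le f'(v)\tilde w_\lambda,\qquad g(u)-g(u^\lambda)\le g'(u)w_\lambda\qquad\text{in }\Omega_\lambda .
\end{equation}
The proof of Theorem \ref{main} consists of four claims. The first follows the usual argument \cite{CLO}.

\medskip
\noindent\textbf{Claim 1.} After a translation in $x$, which is trivial if $\Omega$ is bounded, $u$ and $v$ agree a.e. with elements of $\cM$.

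\begin{proof}
Let $\Sigma_\lambda=\{x_j\cdot e>\lambda\}$ and $E_\lambda=\{w_\lambda>0\}$. By \eqref{rx} and \eqref{cvx},
\[
w_\lambda^+\le\chi_{E_\lambda}\mathcal A\tilde w_\lambda^+,\qquad \tilde w_\lambda^+\le\mathcal Bw_\lambda^+ .
\]
Hence $w_\lambda\le0$ and $\tilde w_\lambda\le0$ whenever
\begin{equation}\label{small}
\|\chi_{E_\lambda}\mathcal A\|\,\|\mathcal B\|<1 .
\end{equation}
By Lemma \ref{dom}, this holds for all large $\lambda$.

Let $\lambda_0$ be the infimum of the $\lambda$ such that $w_{\lambda'},\tilde w_{\lambda'}\le0$ for all $\lambda'\ge\lambda$. It is finite, since otherwise
\[
\int_{\Sigma_\lambda}u^{q_1}\le\int_{\R^{n+m}\setminus\Sigma_\lambda}u^{q_1}\to0\qquad\text{as }\lambda\to-\infty .
\]
By continuity, $w_{\lambda_0},\tilde w_{\lambda_0}\le0$.

If $w_{\lambda_0}<0$ a.e. in $\Omega_{\lambda_0}$, then $\chi_{E_\lambda}\to0$ locally in measure as $\lambda\to\lambda_0$. Lemma \ref{dom}, applied along subsequences, then gives \eqref{small} near $\lambda_0$. This contradicts the definition of $\lambda_0$, unless $\Omega$ is bounded and $\lambda_0=0$.

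For bounded $\Omega$, the strict form of \eqref{rx} therefore forces $\lambda_0=0$. Using $-e$ as well, we find that $u$ and $v$ are symmetric in $\{x_j\cdot e=0\}$.

For $\Omega=\R^{n+m}$, the operator $\cK_{\lambda_0}$ is positivity improving on $\Sigma_{\lambda_0}$ by (S). So \eqref{rx} forces $f(v)=f(v^{\lambda_0})$. The equations then give $u=u^{\lambda_0}$ and $v=v^{\lambda_0}$. Translate so that $\lambda_0=0$ in all the coordinate directions of $x$. Then $u$ is even in each $x_j$. A nonzero function in $L^{q_1}$ cannot have two parallel hyperplanes of symmetry, so $\lambda_0=0$ for every $j$ and $e$.

In both cases $u$ and $v$ are radial and nonincreasing in each $x_j$.
\end{proof}

From now on $\Sigma_\lambda=\{z\cdot e>\lambda\}$ with $\lambda>0$. By Claim 1, the functions $f(v)$, $f'(v)$, $g(u)$ and $g'(u)$, extended by zero outside $\Omega$, belong to $\cM$.

Let $\mathcal E$ be the space of functions in $L^{q_1'}(\Omega)$ that are radial in each $x_j$, and let $\mathcal E_+=\mathcal E\cap\cM$. This is a closed cone. It contains all the functions
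\begin{equation}\label{test}
\varphi(x,z)=\chi_\Omega(x,z)\,\chi_F(z)\prod_j\chi_{\{|x_j|<r_j\}},\qquad F\subset\R^m\text{ a bounded Borel set},
\end{equation}
so its linear span is dense in $\mathcal E$. Define
\[
T_\lambda\varphi=g'(u)\,\cK_\lambda\big(f'(v)\,\cK_\lambda\varphi\big).
\]
By Proposition \ref{Rz}, $T_\lambda$ preserves $\mathcal E_+$, and hence $\mathcal E$. Let $\rho(\lambda)$ be its spectral radius on $\mathcal E$.

\medskip
\noindent\textbf{Claim 2.} If $\varphi\in\mathcal E_+$ vanishes outside $\Sigma_\lambda$, then
\begin{equation}\label{key}
\langle w_\lambda,\varphi\rangle\le\langle w_\lambda,T_\lambda\varphi\rangle ,
\end{equation}
with strict inequality unless $\varphi=0$.

\begin{proof}
The function $\psi=f'(v)\cK_\lambda\varphi$ belongs to $\cM\cap L^{q_2'}$ and vanishes outside $\Sigma_\lambda$. Applying Proposition \ref{Rz} and \eqref{cvx} twice, we get
\begin{align*}
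\langle w_\lambda,\varphi\rangle&\le\langle f(v)-f(v^\lambda),\cK_\lambda\varphi\rangle\le\langle\tilde w_\lambda,\psi\rangle\\
&\le\langle g(u)-g(u^\lambda),\cK_\lambda\psi\rangle\le\langle w_\lambda,T_\lambda\varphi\rangle .
\end{align*}
The function $f(v)$ is nonzero and vanishes at infinity. So the first inequality is strict if $\varphi\ne0$.
\end{proof}

\noindent\textbf{Claim 3.} The operator $T_\lambda$ is compact, $\rho$ is continuous on $(0,\infty)$, and $\rho(\lambda)\to0$ as $\lambda\to\infty$.

\begin{proof}
Define $\mathcal A_\lambda$ and $\mathcal B_\lambda$ with $\cK_\lambda$ in place of $\cK$, so that $T_\lambda=\mathcal B_\lambda^*\mathcal A_\lambda^*$. The kernel of $\cK_\lambda$ decreases in $\lambda$ and tends to zero as $\lambda\to\infty$. The random variable $\min_{[0,t]}Z\cdot e$ has no atoms. Hence, by \eqref{FK}, the kernel of $\cK_{\lambda_i}$ tends a.e. to that of $\cK_\lambda$ along every monotone sequence $\lambda_i\to\lambda$.

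By Lemma \ref{dom}, $\mathcal A_\lambda^*$ is compact, is continuous in norm, and tends to zero in norm as $\lambda\to\infty$. By dominated convergence, $\mathcal B_\lambda^*$ is strongly continuous, and it is uniformly bounded. Thus $T_\lambda$ is compact, is continuous in norm, and tends to zero. The claim follows, because the spectral radius is continuous on compact operators.
\end{proof}

\noindent\textbf{Claim 4.} $\rho(\lambda)<1$ for all $\lambda>0$.

\begin{proof}
Otherwise, by Claim 3, $\rho(\lambda)=1$ for some $\lambda>0$. We use the Krein-Rutman theorem \cite[Theorem 19.2]{D}: if a compact operator with spectral radius $\rho>0$ preserves a closed cone with dense linear span, then it has an eigenvector in that cone with eigenvalue $\rho$. This gives a nonzero $\varphi\in\mathcal E_+$ with $T_\lambda\varphi=\varphi$. Since $\varphi$ is in the range of $T_\lambda$, it vanishes outside $\Sigma_\lambda$. This contradicts the strict inequality in \eqref{key}.
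\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take $\varphi$ as in \eqref{test}, with $F\subset\{z\cdot e>\lambda\}$. By Claims 2 and 4,
\[
\langle w_\lambda,\varphi\rangle\le\langle w_\lambda,T_\lambda^N\varphi\rangle\to0\qquad\text{as }N\to\infty .
\]
Since $u=0\le u^\lambda$ outside $\Omega$, it follows that $M_r(z)\le M_r(z^\lambda)$ for a.e. $z$ with $z\cdot e>\lambda$. This holds for every $\lambda>0$ and every unit vector $e$.

Letting $\lambda\to0$ for $e$ and $-e$, we see that $M_r$ is invariant under all reflections fixing the origin, so it is radial. The inequalities for $\lambda>0$ show that it is nonincreasing in $|z|$. The masses $M_r(z)$ with rational $r_j$ determine $u(\cdot,z)$, because this function is radial in each $x_j$. Hence $u$ is radial in $z$.

The second line of the proof of Claim 2 applies to every $\psi$ of the form \eqref{test} supported in $\Sigma_\lambda$. It gives
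\[
\langle\tilde w_\lambda,\psi\rangle\le\langle w_\lambda,g'(u)\cK_\lambda\psi\rangle\le0,
\]
where the last inequality again follows by iterating \eqref{key}. So $v$ is fully symmetric too.
\end{proof}

\section{Baouendi-Grushin equations and inequalities}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
In case 1), set $\kappa=-f'(0)>0$ and $F(t)=f(t)+\kappa t$. Then $F$ is convex with $F(0)=F'(0)=0$, so it is nonnegative and nondecreasing. Outside a compact set, $f(u)\le-\kappa u/2$. Testing the equation with the compactly supported function $(u-\varepsilon)^+$ gives
\[
\int|\nabla_{\cL}(u-\varepsilon)^+|^2+\frac\kappa2\int u\,(u-\varepsilon)^+\le C,
\]
with $C$ independent of $\varepsilon$. Hence $u$ belongs to the form domain of $-\cL$ in $L^2$, and $u=\cK F(u)$ with $d\mu=e^{-\kappa t}dt$. The function $F'(u)$ is bounded and tends to zero at infinity. By part 1) of Lemma \ref{appr}, Theorem \ref{main} applies with $v=u$ and $q_1=q_2=2$.

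In case 2), $f$ is nonnegative and nondecreasing. By \eqref{HLS} with $s=1/2$ we have $u\in L^{2Q/(Q-2)}$. Then $f(u)\le f'(u)u\in L^{2Q/(Q+2)}$, and $u=(-\cL)^{-1}f(u)$. By part 2) of Lemma \ref{appr}, Theorem \ref{main} applies with $v=u$ and $q_1=q_2=2Q/(Q-2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $\kappa=1+|f'(0)|$. Then $F(t)=f(t)+\kappa t$ is nonnegative, increasing and convex, and $u=(\kappa-\cL)^{-1}F(u)$ with Dirichlet conditions. Since $F'(u)$ is bounded, we conclude by part 1) of Lemma \ref{appr} and Theorem \ref{main}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Take $d\mu=t^{s-1}dt/\Gamma(s)$, $q_1=\beta+1$ and $q_2=\alpha+1$. Since $s>0$, we may assume $\alpha>1$. Then $v^{\alpha-1}\in L^r$ with $r=\frac{\alpha+1}{\alpha-1}$, and
\[
\frac1{q_2}+\frac1r=\frac\alpha{\alpha+1}=\frac1{q_1}+\frac{2s}Q .
\]
So $\mathcal A$ is approximable by Lemma \ref{appr}. The operator $\mathcal B$ is bounded by H\"older's inequality and \eqref{HLS}. Theorem \ref{main} gives the first assertion.

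The kernel of $(-\cL)^{-s}$ is positive, so an extremal function $h$ of \eqref{HLS} has one sign, say $h\ge0$. By the Euler-Lagrange equation, suitable multiples of $(-\cL)^{-s}h$ and $h^{p-1}$ solve \eqref{sys0} with $\alpha=p'-1$ and $\beta=q-1$. Both exponents are at least $1$ when $p\le2\le q$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $B_N\subset\R^{n+m}$ be the centered ball of radius $N$, and set
\[
\cK^{(N)}=\int_{[1/N,N]}P_t^{B_N}\,d\mu(t),\qquad \kappa_N=\|\cK^{(N)}\|_{p\to q}.
\]
The kernels of $\cK^{(N)}$ increase to that of $\cK$, so $\kappa_N\uparrow\|\cK\|_{p\to q}$. They are bounded with bounded support, so $\cK^{(N)}$ is compact.

For large $N$ there are therefore $h,k\ge0$ with $\|h\|_p=\|k\|_{q'}=1$ and $\langle\cK^{(N)}h,k\rangle=\kappa_N>0$. The functions $u=\cK^{(N)}h$ and $v=\cK^{(N)}k$ are bounded. Equality in H\"older's inequality gives
\[
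h=(v/\kappa_N)^{p'-1},\qquad k=(u/\kappa_N)^{q-1}.
\]
Both powers are convex, so Theorem \ref{main} applies on $B_N$. Thus $h$ depends only on $|x_1|,\dots,|x_J|,|z|$, and $\|\cK h\|_q\ge\kappa_N$. Letting $N\to\infty$ completes the proof.
\end{proof}

\section{Appendix}

We collect here the standard analytic facts used above.

\begin{lemma}\label{heat}
For every open set $G$ and $1\le p\le q\le\infty$,
\[
\|P_t^G\|_{p\to q}\le Ct^{-\frac Q2(\frac1p-\frac1q)} .
\]
Moreover, \eqref{HLS} holds.
\end{lemma}

\begin{proof}
By \eqref{FK} we may take $G=\R^{n+m}$. By scaling, the bottom of the spectrum of $S_\eta=-\Delta_z+\sum_ja_j|\eta_j|^2$ is at least $c\sum_j|\eta_j|^{2/(\tau_j+1)}$. The heat kernel of $S_\eta$ is also bounded by that of $-\Delta_z$. Writing $e^{-tS_\eta}=e^{-tS_\eta/4}e^{-tS_\eta/2}e^{-tS_\eta/4}$, we get
\[
\|e^{-tS_\eta}\|_{1\to\infty}\le Ct^{-m/2}\exp\Big(-\frac{ct}2\sum_j|\eta_j|^{2/(\tau_j+1)}\Big).
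\]
Integration in $\eta$ gives $\|P_t\|_{1\to\infty}\le Ct^{-Q/2}$. The other bounds follow by interpolation with the contraction property on $L^p$. By a theorem of Varopoulos \cite{V}, this bound for a symmetric Markov semigroup implies \eqref{HLS}.
\end{proof}

\begin{lemma}\label{dom}
Let $k$ be the kernel of an approximable operator $L^p\to L^q$. Then every kernel $0\le k_0\le k$ defines a compact operator. If $|k_i|\le k$ and $k_i\to0$ a.e., then the operator norms of $k_i$ tend to zero.
\end{lemma}

\begin{proof}
Write $k=k'+k''$ as in the definition. The kernel $\min(k_0,k')$ is bounded with bounded support, so it defines a compact operator. It differs from $k_0$ by at most $k''$, which proves the first assertion. For the second, note that $|k_i|\le\min(|k_i|,k')+k''$. The first term has fixed bounded support and tends to zero in every $L^r$ with $r<\infty$. Hence its operator norm tends to zero.
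\end{proof}

\begin{lemma}\label{appr}
Let $V\ge0$. The operator $\phi\mapsto\cK(V\phi)$ is approximable from $L^p$ to $L^q$ in each of the following cases.

\noindent 1). $p=q=2$, $\mu$ is finite, and $V$ is bounded and tends to zero at infinity.

\noindent 2). $\cK=(-\cL)^{-s}$ on $\R^{n+m}$, $V\in L^r$ with $r<\infty$, and $\frac1p+\frac1r=\frac1q+\frac{2s}Q<1$.
\end{lemma}

\begin{proof}
We remove three positive operators of small norm.

First, we may assume that $V$ is bounded with bounded support. This follows from the contraction property in case 1), and from H\"older's inequality and \eqref{HLS} in case 2).

Second, we may restrict $\mu$ to an interval $[\delta,1/\delta]$. This is clear in case 1). In case 2), Lemma \ref{heat} bounds the norm of $\phi\mapsto P_t(V\phi)$ by
\[
Ct^{-\frac Q2(\frac1p-\frac1q)^+}\quad\text{for }t\le1,\qquad Ct^{-\frac Q2(1-\frac1q)}\quad\text{for }t\ge1 .
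\]
Both bounds are integrable against $t^{s-1}dt$, since $\frac1p-\frac1q<\frac{2s}Q<1-\frac1q$.

The remaining operator $\phi\mapsto\cK'(V\phi)$ has a bounded kernel, and $\cK'1$ is bounded. Let $\chi_R=\chi_{\{|\xi|>R\}}$. For $\|\phi\|_p\le1$, the functions $\chi_R\cK'(V\phi)$ are uniformly bounded, and
\[
\|\chi_R\cK'(V\phi)\|_1\le\|V\cK'\chi_R\|_{p'}\to0\qquad\text{as }R\to\infty
\]
by dominated convergence. So the part with $|\xi|>R$ also has small norm from $L^p$ to $L^q$. What is left has a bounded kernel with bounded support.
\end{proof}

\end{document}
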